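\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[On Lieb's correlation function and the area law]{On Lieb's correlation function and the area law for the lattice Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convolution inequality $f\ge f\star f$ governs the sign and the decay of the solution of Lieb's simple equation for the Bose gas. We study the function $u$ that this equation is meant to approximate, in the exact ground state of the Bose--Hubbard model, in any dimension $d$ and for any repulsion. In the thermodynamic limit, $0\le u\le 1$ and $\rho\sum_x u(x)=1$ at every density $\rho$. If the compressibility is finite, as it is for almost every chemical potential, then $\sum_{|x|\ge R}u(x)=O(R^{-1}\log^3R)$, so that $\sum_x|x|^ru(x)<\infty$ for $0\le r<1$. This range is sharp: for $d=1$ the first moment is infinite at every non-integer density. At finite compressibility we also prove an area law up to logarithms, with no spectral gap assumed: the second R\'enyi entanglement entropy of a cube of side $\ell$ is $O(\ell^{d-1}\log^3\ell)$. The proofs rest on a random pairing of two independent copies of the ground state.
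\end{abstract}

\maketitle

This paper concerns the ground state of the Bose--Hubbard Hamiltonian
\begin{equation}\label{ham}
H_N=-\sum_{i=1}^N\Delta_i+UQ(X)\ ,\qquad Q(X):=\#\{i<j\ :\ x_i=x_j\}\ ,
\end{equation}
acting on functions of $X=(x_1,\dots,x_N)\in\Lambda^N$. Here $\Lambda=(\Z/L\Z)^d$ has $V=L^d$ sites, $\Delta$ is the graph Laplacian, and $d\ge1$ and $0<U<\infty$ are arbitrary. The lowest eigenvalue $E(N)$ is simple, and its eigenfunction $\psi$ is positive, symmetric and translation invariant. Lieb \cite{L63} proposed to treat $\psi$ itself, and not its square, as a probability distribution. We therefore normalize $\sum_X\psi(X)=1$, write $\psi^{(k)}$ for the marginal of $k$ particles, and set
\begin{equation}\label{udef}
g_L(x):=V^2\psi^{(2)}(0,x)\ ,\qquad u(x):=1-\lim g_L(x)\ .
\end{equation}
The limit is taken along a sequence with $L\to\infty$ and $\rho_L:=N/V\to\rho>0$. We shall see that $g_L$ is bounded, and our results apply to every pointwise limit point.

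Lieb's \emph{simple equation} for $u$ comes from an uncontrolled truncation of the equations for the marginals. For an on-site potential it says that $p=\rho u$ solves
\begin{equation}\label{simple}
-\Delta p=\epsilon\,\big(1_{\{0\}}-2p+p\star p\big)\ ,
\end{equation}
where $\epsilon$ is the energy per particle. The function $f=\epsilon(-\Delta+2\epsilon)^{-1}p$ then satisfies $f\ge f\star f$ and has mass $\frac12$. Carlen, Jauslin, Lieb and Loss \cite{CJLL} proved, on $\R^d$, that integrable solutions of this inequality are non-negative, that $\frac12$ is the largest possible mass, and that this mass forces slow decay. This was used in \cite{CJL20} to show that physical solutions of the simple equation satisfy the continuum version of
\begin{equation}\label{props}
u\ge0\ ,\qquad \rho\sum_xu(x)=1\ ,\qquad \sum_x|x|u(x)=\infty\ ,\qquad \sum_x|x|^ru(x)<\infty\quad(0\le r<1)\ .
\end{equation}
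The last two properties reflect the $|x|^{-d-1}$ decay that is expected from phonons; see \cite{LHY} for $d=3$.

Are these properties of the gas, or only of the approximation? None of them is evident from \eqref{udef}. In finite volume $\sum_x(1-g_L(x))=0$, and for $U=0$ one has $u=0$. We prove that the exact function $u$ has the first two properties at every density, the third at every non-integer density when $d=1$, and the fourth whenever the compressibility is finite. Under the last condition the same method bounds the entanglement of the ground state by the boundary area, up to logarithms.

To say what finite compressibility means, we use the standard fact (see \cite{R69} for the method) that $\cE(\rho):=\lim E(N)/V$ exists, depends only on $\rho$, and is convex. Put
$$
\gamma(\delta):=\cE(\rho+\delta)+\cE(\rho-\delta)-2\cE(\rho)\ ,\qquad 0<\delta<\rho\ .
$$
We call $\rho$ \emph{regular} if, for some $c>0$,
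\begin{equation}\label{reg}
\gamma(\delta)\ge c\,\delta^2\qquad\text{for all } 0<\delta<\rho\ .
\end{equation}
Since $\gamma$ is nondecreasing, only small $\delta$ matter. \emph{Almost every chemical potential $\mu>0$ gives a regular density.} Indeed, $\frac U2\rho(\rho-1)\le\cE(\rho)\le\frac U2\rho^2$, and $\cE$ is strictly convex by Lemma~\ref{convex} below. Hence $\Pi(\mu)=\max_\rho(\mu\rho-\cE(\rho))$ is attained at a unique density $\rho(\mu)=\Pi'(\mu)$, which is continuous, nondecreasing, and maps $(0,\infty)$ onto itself. Wherever $\rho(\mu)$ has a finite derivative, $\Pi(\mu+\eta)\le\Pi(\mu)+\rho\eta+C\eta^2$ for small $\eta$, and so $\cE(\rho\pm\delta)\ge\cE(\rho)\pm\mu\delta+\delta^2/4C$ for small $\delta$. In particular, the non-integer densities, where the gas is expected to be a gapless superfluid, correspond to a non-empty open set of $\mu$, and almost all of this set is covered.

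Earlier rigorous work on Lieb's approach \cite{CJL20,CJL21,BJ26} treats the approximate equations; relating them to the many-body problem is posed as an open question in \cite{J22}. Area laws are known under a spectral gap in one dimension \cite{H07}, including for interacting bosons \cite{KK26}, and have been announced for gapped systems in two dimensions \cite{O26}. Without a gap there are results for quadratic Hamiltonians, for instance \cite{LSS14}, and bounds for frustration-free systems or in terms of assumed information on the low-energy spectrum \cite{M09,GA26}.

Our method borrows several ideas. Duplicating a system to obtain correlation inequalities is due to Ginibre \cite{G70}. The strands below resemble the loops of T\'oth, Aizenman--Nachtergaele and Ueltschi \cite{T93,AN94,U13}, with the label of the copy in the role of the spin; a related switching for the classical XY model appears in \cite{EL}. For hard-core particles, negative correlations can also be approached through Lee--Yang theory and stable polynomials \cite{SF71,BBL09}. Other debts are noted where they occur.

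Throughout, $C$ denotes constants depending only on $d$, $U$ and $\rho$, and $|x|$ is the maximum norm. Inner products and $\|\cdot\|$ refer to counting measure. Unless stated otherwise, limits are taken as $L\to\infty$ with all other parameters fixed.

\medskip

We describe two copies of the gas by $2N$ particles carrying signs, that is, by real functions $F(X,\sigma)$ on $\Lambda^{2N}\times\{\pm1\}^{2N}$. We call $F$ \emph{symmetric} if it is invariant under simultaneous permutations of positions and signs, and of \emph{charge} $K$ if it is supported on $\sum\sigma_i=2K$. Such functions are spanned by the products $(\alpha\otimes\alpha')(X,\sigma)=\alpha(X_+)\alpha'(X_-)$, where $X_\pm$ lists the particles of each sign and $\alpha,\alpha'$ are symmetric functions of $N+K$ and $N-K$ variables. Let $\sigma^S$ denote $\sigma$ with the signs in $S$ reversed, and define the self-adjoint operators
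\begin{align*}
(\cC_{ij}F)(X,\sigma)&:=1_{\sigma_i\ne\sigma_j}\big(F(X,\sigma)+F(X,\sigma^{\{i,j\}})\big)\ ,\\
\cH&:=-\sum_{i=1}^{2N}\Delta_i+U\sum_{i<j}1_{x_i=x_j}\big(1-\tfrac12\cC_{ij}\big)-2E(N)\ .
\end{align*}
If $F$ is symmetric and $x_i=x_j$, then $(1-\frac12\cC_{ij})F=1_{\sigma_i=\sigma_j}F$. Thus, on symmetric functions of charge $K$,
\begin{equation}\label{sector}
\begin{split}
\cH&=H_{N+K}\otimes1+1\otimes H_{N-K}-2E(N)\ \ge\ \gamma_K\ ,\\
\gamma_K&:=E(N+K)+E(N-K)-2E(N)\ .
\end{split}
\end{equation}
We write $\Phi:=\psi\otimes\psi$, so that $\cH\Phi=0$.

A \emph{history} on $[0,T]$ consists of $2N$ paths $X(t)$ and finitely many \emph{contacts} $(t,\{i,j\})$, each with $x_i(t)=x_j(t)$. Let $\mathbb W$ be the law of independent walks generated by $\Delta$, summed over the starting points, and give histories the measure
$$
{\rm d}\nu=\exp\Big(2TE(N)-U\int_0^TQ(X(t)){\rm d}t\Big)\,{\rm d}\mathbb W\prod_{\rm contacts}\frac U2\,{\rm d}t\ .
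$$
Cut the world lines $i$ and $j$ at each contact. Join the two pieces that arrive from earlier times to each other, and do the same with the two pieces that leave toward later times. The resulting curves are the \emph{strands}. A \emph{coloring} gives each piece a sign, with opposite signs on joined pieces. Each joint reverses both the sign and the direction of time, so every strand has exactly two colorings. Expanding in the operators $\cC_{ij}$ and using the Feynman--Kac formula gives
\begin{equation}\label{FK}
\langle G,e^{-T\cH}F\rangle=\int{\rm d}\nu\sum_{\rm colorings}G(X(T),\sigma(T))\,F(X(0),\sigma(0))\ .
\end{equation}
A strand with both ends at time $T$ is an \emph{arc}; its ends have opposite signs. A strand from time $0$ to time $T$ is a \emph{bridge}; its ends have the same sign.

For a perfect matching $m$ of $\{1,\dots,2N\}$, let $\chi_m(\sigma)=\prod_{\{i,j\}\in m}1_{\sigma_i\ne\sigma_j}$. The operator $\cC_{ij}$ acts on $\chi_m$ by two rules.
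\begin{enumerate}
\item[(a)] If $i$ and $j$ are partners, $m$ is unchanged and there is a factor $2$.
\item[(b)] Otherwise the pairs $\{i,i'\},\{j,j'\}$ are replaced by $\{i,j\},\{i',j'\}$.
\end{enumerate}
Applied along a history, these rules turn $m$ into a matching $m_T$. It is found by joining the ends at time $0$ according to $m$ and following the strands. In particular, the two ends of any arc form a pair of $m_T$. Integrating the factors against $\nu$ defines a positivity preserving semigroup $\cS_T$ on functions $w(X,m)$, with
\begin{equation}\label{inter}
e^{-T\cH}\sum_mw(\cdot,m)\chi_m=\sum_m(\cS_Tw)(\cdot,m)\chi_m\ .
\end{equation}

\begin{theorem}\label{pairing}
There is a translation invariant $w\ge0$, with $\cS_Tw=w$ for all $T$, such that
\begin{equation}\label{pair}
\Phi(X,\sigma)=\sum_mw(X,m)\chi_m(\sigma)\ .
\end{equation}
Thus two independent samples of $\psi$ are obtained by drawing $N$ pairs of points with weight $w$ and dividing each pair between the samples by a fair coin. If $p_L$ is the law of the displacement from a uniformly chosen particle to its partner, then
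\begin{equation}\label{marg}
g_L=\frac{N}{N-1}\Big(1-\frac{p_L}{\rho_L}\Big)\ ,\qquad \psi^{(k)}\le (e/V)^k\quad(0\le k\le N)\ .
\end{equation}
In particular $\rho u=\lim p_L$ pointwise, and $0\le u\le1$.
\end{theorem}

\begin{proof}
For $w_0=1$, the sum $\sum_mw_0\chi_m$ is a positive multiple of $1\otimes1$. By \eqref{sector}, its image under $e^{-T\cH}$ tends to a positive multiple of $\Phi$ as $T\to\infty$. Since $\sum_\sigma\chi_m=2^N$, summing \eqref{inter} shows that $\cS_Tw_0$ stays bounded. Any limit point of $T^{-1}\int_0^T\cS_tw_0\,{\rm d}t$, suitably normalized, has the required properties.

Let $\rho^{(k)}=\frac{N!}{(N-k)!}\psi^{(k)}$. Fix sites $y_0,\dots,y_k$ and consider the sum, over distinct indices $i_0,\dots,i_k$, of
$$
\sigma_{i_0}\,1_{x_{i_0}=y_0}\prod_{l=1}^k1_{x_{i_l}=y_l,\ \sigma_{i_l}=1}\ .
$$
The two samples are independent, so the mean of this sum is
$$\rho^{(k+1)}(y_0,\dots,y_k)-\rho_L\,\rho^{(k)}(y_1,\dots,y_k)\ .$$
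Given $(X,m)$, a term has mean zero unless $i_0$ is the partner of some $i_l$, and in that case the term is non-positive. Hence $\rho^{(k)}\le\rho_L^k$. The second part of \eqref{marg} follows because $N!/(N-k)!\ge (N!)^{k/N}\ge(N/e)^k$. For $k=1$, each ordered pair of partners located at $(y_0,y_1)$ contributes $-\frac12$, and there are $2\rho_Lp_L(y_1-y_0)$ of them on average. Thus $\rho^{(2)}=\rho_L^2-\rho_Lp_L$, which is the first part. Finally, $u\le1$ because $g_L\ge0$.
\end{proof}

\begin{remark}
Rule (b) shows where the convolution comes from. It removes two pairs, and creates one pair with displacement zero and one whose displacement is the sum of the old ones. These are the three terms on the right in \eqref{simple}. Heuristically, the simple equation treats the colliding pairs as independent. We make no such assumption.
\end{remark}

To go further we must show that long pairs are rare. For non-zero symmetric $F,G\ge0$ of charge zero, let $\PP_T^{F,G}$ be the probability on colored histories obtained by normalizing \eqref{FK}, and let
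$$
\Gamma:=\frac{\|F\|\,\|G\|}{\langle G,e^{-T\cH}F\rangle}\ .
$$
Since the charge is zero, there are equally many bridges of each sign; call this number $B$. The restriction of a history to $[s,t]$ has a law of the same form, with boundary weights $e^{-s\cH}F$ and $e^{-(T-t)\cH}G$. Restriction can only increase $B$, because each bridge contains a bridge of the restricted history. For a function $\phi$ on $\Lambda$, let $M=\sum_i\sigma_i\phi(x_i)$, and let $M(t)$ be its value at time $t$. We say that $\phi$ has \emph{slope} $\kappa$ if $|\phi(x)-\phi(y)|\le\kappa$ for all neighbors $x,y$.

\begin{lemma}\label{two}
Under $\PP=\PP_T^{F,G}$, for $K\le N$,
\begin{equation}\label{bridges}
\PP(B\ge K)\le\Gamma\binom{2N}{K}^2e^{-T\gamma_K}\ .
\end{equation}
If $\phi$ has slope $\kappa\le1$, then
\begin{equation}\label{twist}
\|e^{M}e^{-T\cH}e^{-M}F\|\le e^{4dN\kappa^2T}\|F\|\ ,\qquad \EE\, e^{M(T)-M(0)}\le\Gamma e^{4dN\kappa^2T}\ .
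\end{equation}
\end{lemma}

\begin{proof}
If $B\ge K$, reverse the colors of $K$ negative bridges. The old coloring is determined by the new one together with the sets of indices at which $\sigma(0)$ and $\sigma(T)$ have changed. Let $(DF)(X,\sigma)=\sum_SF(X,\sigma^S)$, where $S$ runs over the sets of $K$ indices with positive sign. By \eqref{FK}, the unnormalized weight of $\{B\ge K\}$ is at most $\langle DG,e^{-T\cH}DF\rangle$. Now $DF$ is symmetric of charge $K$ and $\|D\|\le\binom{2N}K$, so \eqref{sector} gives \eqref{bridges}.

The function $M$ commutes with $1_{x_i=x_j}\cC_{ij}$. Conjugating $\cH$ by $e^M$ therefore only multiplies the hopping terms by factors $e^{\pm(\phi(x)-\phi(y))}$. The self-adjoint part of $e^M\cH e^{-M}$ differs from $\cH$ by an operator of norm at most $4dN(\cosh\kappa-1)\le4dN\kappa^2$. The symmetric functions of charge zero form an invariant subspace on which $\cH\ge0$. This proves the first bound in \eqref{twist}, and the second follows from \eqref{FK}.
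\end{proof}

Let $h(\delta):=\delta\log(2e\rho/\delta)$ for $0<\delta<\rho$. If $K=\lceil\delta V\rceil$, then $\sum_{k\le K}\binom{2N}k\le(2eN/K)^K=e^{Vh(\delta)+o(V)}$. Hence \eqref{bridges} yields
\begin{equation}\label{crit}
\limsup V^{-1}\log\Gamma+2h(\delta)<T\gamma(\delta)\quad\Longrightarrow\quad\PP(B\ge\delta V)\to0\ .
\end{equation}
In that case $\limsup\EE B/V\le\delta$, since $B\le N$. We shall often use
\begin{equation}\label{dR}
\delta_R:=a\,\frac{\log R}{R}\ ,\qquad\text{for which}\qquad h(\delta_R)\le a\,\frac{\log^2R}{R}
\end{equation}
provided that $a\ge2e\rho$, $R\ge e$ and $\delta_R<\rho$.

We next relate these estimates to the lengths of the pairs. For $G=1\otimes1$ or $G=\Phi$, let $\QQ^G$ be the probability on triples $(X,\sigma,m)$ proportional to $G(X,\sigma)w(X,m)\chi_m(\sigma)$. The first choice is the law described in Theorem~\ref{pairing}. The second corresponds to the usual quantum expectation. Let $\mathcal N_G(r)$ be the expected number of pairs of length at least $r$ under $\QQ^G$. For a history, let $A_\phi$ be the number of arcs whose ends $x,y$ satisfy $|\phi(x)-\phi(y)|\ge1$. With $c_d=8\cdot4^d$, we claim that for all $T>0$ and $R\ge1$,
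\begin{equation}\label{master}
\mathcal N_G(c_dR)\le\EE B+2\sup_\phi\EE A_\phi\ .
\end{equation}
Here $\EE$ refers to $\PP_T^{\Phi,G}$, and the supremum is over $\phi$ of slope $1/R$.

To see this, use \eqref{pair} to adjoin a matching $m$ at time $0$. Since $\cS_Tw=w$, the triple $(X(T),\sigma(T),m_T)$ has law $\QQ^G$, and all but $B$ of the pairs of $m_T$ are arcs. Put $r=c_dR$, take a maximal set of sites $z$ with mutual distances greater than $r/4$, and let $\phi(x)=\sum_z\pm(2-4|x-z|/r)_+$ with independent fair signs. At most $4^d$ terms are non-zero at any site, so $\phi$ has slope $1/R$. If $|x-y|\ge r$, one term has modulus at least $1$ at $x$ and vanishes at $y$. Therefore $|\phi(x)-\phi(y)|\ge1$ with probability at least $\frac12$, and averaging over the signs proves \eqref{master}.

When $G=1\otimes1$, the factor $\Gamma$ will be expressed through
$$
\Omega_t:=e^{-t(H_N-E(N))}1\ ,\qquad Y(t):=\langle1,\Omega_t\rangle\|\psi\|^2\ ,\qquad\zeta(t):=\limsup V^{-1}\log Y(t)\ .
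$$
By the spectral theorem $Y$ is nonincreasing and at least $1$, and $Y(2t)=\|\Omega_t\|^2\|\psi\|^2$. Upper bounds on $\zeta$ are given in Lemma~\ref{overlap} below.

\begin{theorem}\label{sumrule}
For all $d\ge1$, $U>0$ and $\rho>0$,
$$\rho\sum_{x\in\Z^d}u(x)=1\ .$$
\end{theorem}

\begin{proof}
Take $G=1\otimes1$, so that $\sum_{|x|\ge r}p_L(x)=\mathcal N_G(r)/N$. We must show that the laws $p_L$ are tight. Use \eqref{master} with $T=R$. Here $\Gamma=Y(0)$, and $\zeta(0)\le C$ by Lemma~\ref{overlap}. For any $0<\delta<\rho$, Lemma~\ref{convex} gives $\gamma(\delta)>0$. By \eqref{crit}, $\limsup\EE B/V\le\delta$ once $R$ is large.

Given the history and the colors of the other strands, the arcs are colored by independent fair coins. Moreover, the law is invariant under the reversal of all colors. Hence
$$
\EE\,e^{M(T)-M(0)}=\EE\cosh(M(T)-M(0))\ge\EE\prod_{{\rm arcs}\ xy}\cosh(\phi(x)-\phi(y))\ .
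$$
Since $\log\cosh1>\frac13$, Jensen's inequality gives
\begin{equation}\label{arcs}
\EE A_\phi\le3\log\EE\,e^{M(T)-M(0)}\ .
\end{equation}
By H\"older's inequality and \eqref{twist}, applied to $\sqrt R\,\phi$, the right side is at most $3R^{-1/2}(\log Y(0)+4dN)$. Thus $\limsup\mathcal N_G(c_dR)/V\le\delta+CR^{-1/2}$ for large $R$, and $\delta$ is arbitrary.
\end{proof}

As in \cite{CJLL}, the critical mass can force slow decay. The argument here is the one used by Aizenman, Goldstein and Lebowitz \cite{AGL} for particle systems with bounded fluctuations.

\begin{theorem}\label{slow}
If $d=1$ and $\rho$ is not an integer, then $\sum_x|x|u(x)=\infty$.
\end{theorem}

\begin{proof}
Let $n=(n_x)$ be the occupation numbers of a sample of $\psi$. By \eqref{marg} their moments are bounded uniformly in $L$. Along a subsequence they converge in law, with all moments, to a stationary process on $\Z$ with ${\rm Cov}(n_0,n_x)=\rho1_{x=0}-\rho^2u(x)$.

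This process is mixing. Indeed, let $\alpha,\alpha'$ be functions, bounded by $1$, of the occupation numbers in disjoint finite sets $I,I'$. In finite volume, in terms of the two samples $n^\pm$,
$$2\,{\rm Cov}(\alpha,\alpha')=\EE\,(\alpha(n^+)-\alpha(n^-))(\alpha'(n^+)-\alpha'(n^-))\ .$$
If no pair joins $I$ to $I'$, reversing the coins of all pairs that meet $I$ changes the sign of the first factor and preserves the second. In the limit, therefore, $|{\rm Cov}(\alpha,\alpha')|\le4\rho^2\sum_{x\in I,y\in I'}u(y-x)$. This tends to zero as $I'$ is translated to infinity.

Suppose that $\sum|x|u(x)<\infty$, and let $\xi_\ell=\sum_{x=0}^{\ell-1}(n_x-\rho)$. By Theorem~\ref{sumrule}, $\EE\,\xi_\ell^2=\rho^2\sum_x\min\{\ell,|x|\}u(x)$, which is bounded. The Ces\`aro means of $\xi_\ell$ then have a weak limit point $\xi$ in $L^2$. If $\tau$ is the shift, $\xi_\ell-\xi_\ell\circ\tau=n_0-n_\ell$, and so $\xi-\xi\circ\tau=n_0-\rho$. Since $n_0$ is an integer, $e^{2\pi i\xi}$ is an eigenfunction of $\tau$ with eigenvalue $e^{2\pi i\rho}$. Mixing forces this eigenvalue to be $1$.
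\end{proof}

\begin{theorem}\label{decay}
Let $d\ge1$ and $U>0$, and let $\rho$ be regular. Then for all $R\ge2$,
$$
\sum_{|x|\ge R}u(x)\le C\,\frac{\log^3R}{R}\ .
$$
In particular, $\sum_x|x|^ru(x)<\infty$ for all $0\le r<1$.
\end{theorem}

\begin{proof}
It suffices to bound $\limsup\mathcal N_G(c_dR)/V$ for $G=1\otimes1$ and large $R=2^n$. We use \eqref{master} with $T=R$. The restriction of the history to an interval ending at time $T-t$ has boundary weights $\Phi$ and $\Omega_t\otimes\Omega_t$. Since $\langle\Omega_t,\psi\rangle=1$, its factor $\Gamma$ equals $Y(2t)$. By Lemma~\ref{overlap}, $\zeta(t)\le C\log^2(2+t)/(1+t)$.

To count bridges, restrict to $[0,R/2]$. By \eqref{reg} and \eqref{dR}, the hypothesis of \eqref{crit} holds for $\delta=\delta_R$ as soon as $C+2a<ca^2/2$. Fixing such an $a$, we get $\limsup\EE B/V\le\delta_R$.

To count arcs, let $t_0=0$ and $t_j=2^{j-1}$ for $1\le j\le n+1$. Split $M(T)-M(0)$ into its increments over the intervals $[T-t_{j+1},T-t_j]$, $0\le j\le n$. Their lengths $s_j$ add up to $R$, so we may use H\"older's inequality with exponents $R/s_j$. The function $(R/s_j)\phi$ has slope $1/s_j\le1$, and \eqref{arcs} and \eqref{twist} give
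$$
\EE A_\phi\le3\sum_{j=0}^n\frac{s_j}{R}\Big(\log Y(2t_j)+\frac{4dN}{s_j}\Big)\ .
$$
Since $s_j\zeta(2t_j)\le C(j+1)^2$, we find $\limsup V^{-1}\sup_\phi\EE A_\phi\le Cn^3/R$.
\end{proof}

The pairing also controls a quantity that makes no reference to Lieb's normalization. Regard $\psi/\|\psi\|$ as a vector in the bosonic Fock space $\mathcal F_\Lambda=\mathcal F_A\otimes\mathcal F_{\Lambda\setminus A}$, and let $\varrho_A$ be its reduced density matrix on $\mathcal F_A$. The second R\'enyi entropy is $S_2(A)=-\log\Tr\varrho_A^2$. We use the familiar fact that $\Tr\varrho_A^2$ is the expectation of the operator that exchanges two copies inside $A$. This is how $S_2$ is computed from valence bonds in \cite{HGKM}, and how it has been measured for lattice bosons \cite{I15}.

\begin{theorem}\label{area}
Let $d\ge1$ and $U>0$, and let $\rho$ be regular. For every cube $A$ of side $\ell\ge2$,
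$$
\limsup_{L\to\infty}S_2(A)\le C\,\ell^{d-1}\log^3\ell\ .
$$
\end{theorem}

\begin{proof}
Use \eqref{master} with $G=\Phi$ and $T=R$ large, so that $\Gamma=1$. Fix $a$ in \eqref{dR} larger than $2e\rho$, $2/c$ and $36d\rho$. Then \eqref{crit} gives $\limsup\EE B/V\le\delta_R$.

The arcs are no longer colored by fair coins, so we recolor them. Let $K=\lceil\delta_RV\rceil$ and let $\phi$ have slope $1/R$. If $A_\phi\ge K$, select $K$ of the arcs counted by $A_\phi$. Color them so that their contributions to $M(T)-M(0)$ all have the sign of the sum of the remaining contributions (the positive sign, if that sum vanishes). The new coloring has $|M(T)-M(0)|\ge K$. It leaves $\sigma(0)$ unchanged, and it changes $\sigma(T)$ on a set of at most $2K$ indices, from which the old coloring can be recovered. With $\Phi'(X,\sigma):=\sum_{|S|\le2K}\Phi(X,\sigma^S)$, it follows that for $\lambda>0$,
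$$
\|\Phi\|^2\,\PP(A_\phi\ge K)\le e^{-\lambda K}\sum_\pm\big\langle\Phi',e^{\pm\lambda M}e^{-T\cH}e^{\mp\lambda M}\Phi\big\rangle\ .
$$
We have $\|\Phi'\|\le e^{2Vh(\delta_R)+o(V)}\|\Phi\|$. Take $\lambda=3\log R$. By \eqref{twist} and \eqref{dR}, uniformly in $\phi$,
$$
V^{-1}\log\PP(A_\phi\ge K)\le(2a-3a+36d\rho)\frac{\log^2R}{R}+o(1)\ .
$$
This probability therefore tends to zero, and \eqref{master} gives $\limsup\mathcal N_\Phi(c_dR)/V\le3\delta_R$.

By translation invariance, for every $r\ge1$ the expected number of particles at a given site whose partner is at distance at least $r$ is at most $C\log(2r)/r+o(1)$ under $\QQ^\Phi$. Sum this over $x\in A$, with $r$ the distance from $x$ to the complement of $A$. The expected number of pairs with exactly one member in $A$ is then at most $C\ell^{d-1}\log^2\ell$ for large $L$. By Markov's inequality there are integers $J\le C\ell^{d-1}\log^2\ell$ and $n\le C\ell^d$ such that, with $\QQ^\Phi$-probability at least $\frac12$, there are at most $J$ such pairs and at most $n$ particles in $A$.

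Let $I$ be the set of indices of the particles in $A$, and define
$$(\Theta F)(X,\sigma)=F(X,\sigma^I)\ ,\qquad (D_AF)(X,\sigma)=\sum_{i\in I}F(X,\sigma^{\{i\}})\ .$$
If $S\subset I$ is the set of particles whose partner lies outside $A$, then $\chi_m(\sigma)=\chi_m(\sigma^{I\setminus S})$. The terms of \eqref{pair} with $|S|\le J$ thus add up to at most $\sum_{k\le J}D_A^k\Theta\Phi$, pointwise. If $P_n$ is the indicator that $A$ contains at most $n$ particles of each sign, we obtain
\begin{equation}\label{swap}
\tfrac12\|\Phi\|^2\le\sum_{k=0}^J\langle\Phi,P_nD_A^k\Theta\Phi\rangle\ .
\end{equation}

The symmetric functions form the $2N$-particle sector of $\mathcal F_\Lambda\otimes\mathcal F_\Lambda$. There $\Theta$ exchanges the two factors $\mathcal F_A$, and $D_A=\sum_{x\in A}(b_x^*\otimes b_x+b_x\otimes b_x^*)$, where $b_x$ is the annihilation operator. Hence $P_nD_A^k$ is a sum of $(2\ell^d)^k$ terms $O\otimes O'$, where $O$ and $O'$ act on $\mathcal F_A$ and have norm at most $(n+k)^{k/2}$. For each term, the Cauchy--Schwarz inequality gives
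$$
\frac{\langle\Phi,(O\otimes O')\Theta\Phi\rangle}{\|\Phi\|^2}=\Tr(\varrho_AO\varrho_AO')\le(n+k)^k\Tr\varrho_A^2\ .
$$
So \eqref{swap} implies $\frac12\le(J+1)\big(2\ell^d(n+J)\big)^J\Tr\varrho_A^2$, and $S_2(A)\le CJ\log\ell$.
\end{proof}

\begin{remark}
Since $\Tr\varrho_A^\alpha\ge(\Tr\varrho_A^2)^\alpha$, Theorem~\ref{area} extends to every R\'enyi index $\alpha>1$, with a constant depending on $\alpha$. It does not cover the von Neumann entropy. We expect that every density is regular, and that Theorem~\ref{slow} holds in every dimension, but we prove neither. The identity \eqref{sector} uses that the interaction is on-site, so the continuum gas is not covered.
\end{remark}

Two lemmas remain to be proved. The first measures how fast the constant function relaxes to the ground state. Its proof is a bootstrap: a good overlap with $\psi$ implies that there are few bridges, and few bridges imply a better overlap.

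\begin{lemma}\label{overlap}
At every density, $\zeta(0)\le\rho^2+1$. If $\rho$ is regular, then $\zeta(t)\le C\log^2(2+t)/(1+t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The constant trial function gives $E(N)\le UN^2/2V$, so the set $\{Q\le N^2/V\}$ carries at least half of $\|\psi\|^2$. A point $X$ has $N!/\prod_xn_x!\ge N!\,e^{-Q(X)}$ distinct permutations. On this set, therefore, $\psi\le\|\psi\|(e^{N^2/V}/N!)^{1/2}$. Since $\sum\psi=1$, it follows that $\|\psi\|^2\le4e^{N^2/V}/N!$. Thus $Y(0)=V^N\|\psi\|^2\le4e^{N^2/V+V}$.

Now take $F=G=1\otimes\psi$ in \eqref{FK}. The total weight is $\binom{2N}NY(T)$. Reverse the colors of all strands except the arcs. This operation is an involution. It turns the weight at time $0$ into $\psi\otimes1$, and at time $T$ it changes $B$ positive and $B$ negative signs. Since $e^{-T\cH}(\psi\otimes1)=\psi\otimes\Omega_T$, we obtain
$$
Y(T)\,\PP(B=k)\le\binom Nk^2\sum\psi(Z,W')\,\Omega_T(Z',W)\,\psi(Z',W')\ ,
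$$
where the sum is over $Z,Z'\in\Lambda^{N-k}$ and $W,W'\in\Lambda^k$. Here $(Z,W)$ and $(Z',W')$ are the positive and negative particles at time $T$ before the reversal, and $W,W'$ are those that change sign. By \eqref{marg}, the sum of the first factor over $Z$ is at most $(e/V)^k$. By the Cauchy--Schwarz inequality, the sum of the other two factors over $Z',W,W'$ is at most $V^k\|\Omega_T\|\|\psi\|\le V^kY(T)^{1/2}$. Hence
$$
Y(T)^{1/2}\,\PP(B\le K)\le e^K\Big(\sum_{k\le K}\binom Nk\Big)^2\ .
$$
Consequently, if $\PP(B\ge\delta V)\to0$, then $\zeta(T)\le2\delta+4h(\delta)\le6h(\delta)$.

Let $T=2s$ and restrict the history to $[s/2,3s/2]$. Both boundary weights become $\Omega_{s/2}\otimes\psi$, so $\Gamma=Y(s)/Y(2s)\le Y(s)$. By \eqref{reg} and \eqref{crit}, for $0<\delta<\rho$,
\begin{equation}\label{boot}
\zeta(s)+2h(\delta)<cs\delta^2\quad\Longrightarrow\quad\zeta(2s)\le6h(\delta)\ .
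\end{equation}
Choose $s_0\ge e$ so large that $6\rho\log s_0\ge\rho^2+1$ and that $a:=\rho s_0/(2\log s_0)$ exceeds $2e\rho$ and $14/c$. With this $a$ in \eqref{dR}, $\delta_s\le\rho/2$ for $s\ge s_0$. The bound
$$\zeta(s)\le12\,a\,\frac{\log^2s}{s}$$
holds at $s=s_0$. If it holds at some $s\ge s_0$, then $\zeta(s)+2h(\delta_s)\le14a\,s^{-1}\log^2s<cs\delta_s^2$, and \eqref{boot} shows that it holds at $2s$. Since $\zeta$ is nonincreasing, the lemma follows.
\end{proof}

The last lemma is in the spirit of Sheffield's proof, by cluster swapping, that the surface tension of a random surface is strictly convex \cite{S05}. It uses only \eqref{sector}, \eqref{FK} and the rules (a), (b).

\begin{lemma}\label{convex}
For every $\rho>0$ and $0<\delta<\rho$, $\gamma(\delta)>0$.
\end{lemma}

\begin{proof}
In this proof we omit the constant $2E(N)$ from $\cH$ and from $\nu$. Let $K=\lceil\delta V\rceil$, and consider matchings $m$ that leave $2K$ indices \emph{single}. Define $\chi_m$ as before, with the additional requirement that the singles be positive. Rules (a) and (b) apply when both $i$ and $j$ have partners, and we add two more.
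\begin{enumerate}
\item[(c)] If $i$ is single and $j$ has the partner $j'$, then $i$ and $j$ become partners and $j'$ becomes single.
\item[(d)] If $i$ and $j$ are both single, $m$ is unchanged and there is a factor $\theta$.
\end{enumerate}
Fix an initial matching $m_0$, and let $Z_\theta$ be the $\nu$-integral of the product of all the factors along a history on $[0,T]$. Put $z_n=\langle1,e^{-TH_n}1\rangle$.

For $\theta=0$, the rules describe the action of $\cC_{ij}$ on $\chi_m$. Hence $2^{N-K}Z_0=\langle1\otimes1,e^{-T\cH}\chi_{m_0}\rangle$, where $1\otimes1$ has charge $K$. Letting the semigroup act on the left gives $Z_0=z_{N+K}z_{N-K}$. Next complete $m_0$ to a perfect matching, and let that evolve by (a) and (b). At each contact it continues to contain the partial matching, and its factor is at least that of the partial matching with $\theta=1$. By the case $K=0$ of the previous identity, $Z_1\le z_N^2$.

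Let $\PP$ now be the normalized measure on histories for $\theta=0$, and let $Q_*(t)$ be the number of pairs of singles that share a site. Contacts of type (d) do not change the matching, so summing over them gives $Z_1/Z_0=\EE\exp(\frac U2\int_0^TQ_*{\rm d}t)$. Since $T^{-1}\log z_n\to-E(n)$ as $T\to\infty$, Jensen's inequality yields
\begin{equation}\label{meet}
\gamma_K\ge\frac U2\,\limsup_{T\to\infty}\frac1T\,\EE\int_0^TQ_*(t)\,{\rm d}t\ .
\end{equation}
We must show that singles meet at a rate proportional to $V$.

Let $\mathcal J$ be the total number of jumps and contacts, and multiply the weight of a history by $(3/2)^{\mathcal J}\exp(\frac U4\int_0^TQ\,{\rm d}t)$. The new weight comes from a positive semigroup on the states $(X,m)$ whose generator has row sums at most
$$2dN-\tfrac34UQ+\tfrac34U(Q+N)\le CV\ .$$
Its total mass is thus at most $V^{2N}e^{CTV}$. On the other hand $z_n\ge V^ne^{-TUn^2/2V}$, so $Z_0\ge V^{2N}e^{-CTV}$. By Jensen's inequality again,
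\begin{equation}\label{apriori}
\EE\Big[\mathcal J+\int_0^TQ\,{\rm d}t\Big]\le CTV\ .
\end{equation}

For large $L$, divide $\Lambda$ into at most $K/2$ rectangular boxes with sides at most $r$, where $r$ depends only on $d$ and $\delta$. Take $T$ to be a multiple of a number $\eta>0$, and divide $[0,T]$ into intervals $I$ of length $\eta$. For a box $\beta$, let $n_{\beta,I}$ be the integral over $I$ of the number of particles in $\beta$. Call a particle \emph{good} for $I$ if it is single at the start of $I$, it takes part in no jump or contact during $I$, and its box has $n_{\beta,I}\le1$.

Of the $2K$ singles, the number that violate the second condition is at most twice the number of jumps and contacts in $I$. The number that satisfy it but violate the third is at most
$$
\frac1\eta\sum_\beta n_{\beta,I}^2\le r^d\int_I\sum_xn_x(t)^2\,{\rm d}t=r^d\int_I(2Q+2N)\,{\rm d}t\ .
$$
By \eqref{apriori} we can fix $\eta$, independently of $L$ and $T$, so that there are at least $K$ good particles on average over $I$ and $\PP$. A box with $k$ good particles contains at least $k-1$ pairs of them. So, on average, at least $K/2$ pairs of good particles share a box.

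Fix $I$ and $i<j$, and take a history in which $i$ and $j$ are good and share a box. Replace the constant path of $i$ during $I$ as follows. In the first third of $I$ it moves to $x_j$ along a fixed path of $k\le dr$ steps inside the box, and in the last third it returns the same way. The contacts and the matchings are unchanged, and $i$ and $j$ are singles at the same site for a time at least $\eta/3$. The integral of $Q$ grows by at most $n_{\beta,I}\le1$, so the weight is multiplied by at least $e^{-U}$. The possible jump times have Lebesgue measure $((\eta/3)^k/k!)^2$. Both these times and the original history can be recovered from the new one. Therefore
$$
\EE\int_I1_{\{i,j\ \text{single},\ x_i=x_j\}}\,{\rm d}t\ge c'\eta\;\PP(i,j\text{ are good and share a box})\ ,
$$
with $c'>0$ independent of $L$ and $T$. Summing over $i<j$ and $I$ gives $\EE\int_0^TQ_*\,{\rm d}t\ge c'TK/2$. By \eqref{meet}, $\gamma_K\ge c'UK/4$, and so $\gamma(\delta)\ge c'U\delta/4$.
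\end{proof}

\end{document}
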